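\documentclass[11pt]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newcommand{\eps}{\varepsilon}
\newcommand{\C}{\mathbb{C}}

\title{A short proof of the odd-girth bound\\ for the complex flow number}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Mattiolo, Mazzuoccolo, Rajn\'ik and Tabarelli determined the complex flow number of every wheel. They deduced a sharp lower bound for cubic graphs in terms of the odd-girth. We give a short, self-contained proof of both results by summing one inequality for triangles around an odd cycle. The proof also shows that the optimal flow of an odd wheel is unique up to symmetry.
\end{abstract}

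\section{Introduction}

Graphs are finite and loopless. For real $r\ge2$, a \emph{complex nowhere-zero $r$-flow} on a graph $G$ is an orientation of $G$ together with a map $\varphi\colon E(G)\to\C$ such that $1\le|\varphi(e)|\le r-1$ for every edge $e$, and inflow equals outflow at every vertex. The \emph{complex flow number} $\phi_\C(G)$ is the infimum of the $r$ for which such a flow exists. The wheel $W_n$ is an $n$-cycle together with a hub joined to all its vertices. The prism $P_n$ consists of two $n$-cycles, with corresponding vertices joined by edges called rungs.

Throughout the paper we write
\[
\ell(x)=2\sin\Bigl(\frac\pi6+x\Bigr),
\qquad
\eps_n=\begin{cases}
\dfrac{\pi}{6(n-1)}&\text{if } n\equiv1,3\pmod 6,\\[2ex]
\dfrac{\pi}{6n}&\text{if } n\equiv5\pmod 6,
\end{cases}
\]
where $n\ge3$ is odd. The function $\ell$ is an increasing bijection from $[0,\pi/12]$ to $[1,\sqrt2]$, and $\eps_n\le\pi/12$. In the two cases, $\ell(\eps_n)$ equals $2\sin(\frac\pi6\cdot\frac n{n-1})$ and $2\sin(\frac\pi6\cdot\frac{n+1}n)$ respectively.

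\begin{theorem}[Mattiolo, Mazzuoccolo, Rajn\'ik and Tabarelli \cite{wheels}]\label{main}
\leavevmode
\begin{enumerate}
\item[(a)] Let $n\ge3$. Then $\phi_\C(W_n)$ and $\phi_\C(P_n)$ both equal $2$ if $n$ is even, and both equal $1+\ell(\eps_n)$ if $n$ is odd.
\item[(b)] If $G$ is a non-bipartite cubic graph whose shortest odd cycle has length $g$, then $\phi_\C(G)\ge1+\ell(\eps_g)$. This is sharp for every odd $g\ge3$.
\end{enumerate}
\end{theorem}

\paragraph{Previous work.}
Thomassen \cite{thomassen} proved that a cubic graph has a complex nowhere-zero $2$-flow if and only if it is bipartite. Theorem~\ref{main}(b) makes one direction of this quantitative. To our knowledge, the only earlier proof of Theorem~\ref{main} is that of \cite{wheels}, which its authors call ``quite long and technical'' in the arXiv version of \cite{ddim}. It views a flow on $W_n$ as a polygon and chooses an optimal polygon subject to further minimality conditions. Perturbations reduce the sides to eight types. A series of local modifications then excludes various types and sequences of types, and finally nine candidate values are compared. More recently, Mattiolo and Rajn\'ik \cite{flower} used angle estimates for triangles to bound $\phi_\C$ from below for the flower snarks. For wheels they refer to \cite{wheels}.

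\paragraph{What is new.}
Our contribution is the proof of the lower bound, in Sections~\ref{sec:triangle} and~\ref{sec:sum}. Lemma~\ref{triangle} bounds an angle of a triangle, from above and from below, by a sum with one term for each adjacent side. These bounds can be added around an arbitrary polygon, so no extremal choice, perturbation or analysis of forbidden patterns is needed. The equality case gives a uniqueness statement (Corollary~\ref{unique}), whereas \cite{wheels} shows that \emph{some} optimal flow has the form described there.

We take from \cite{wheels} the description of flows by polygons, the use of signed angles at the origin, the three optimal polygons and their extension to prisms. We verify everything that we use.

\section{An inequality for triangles}\label{sec:triangle}

\begin{lemma}\label{triangle}
Let $0\le\eps\le\pi/12$ and $x,y\in[0,\eps]$. Suppose that two sides of a triangle have lengths $\ell(x)$ and $\ell(y)$ and enclose the angle $\theta$, and that the third side has length $c\in[1,\ell(\eps)]$. Then
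\[
-x-y\ \le\ \theta-\frac\pi3\ \le\ (\eps-x)+(\eps-y).
\]
\end{lemma}

\begin{proof}
We may assume that $x\ge y$. For $t\in\{0,\eps\}$ let
\[
D_t=\ell(x)\,e^{i(\pi/6+t-x)}-\ell(y)\,e^{-i(\pi/6+t-y)} .
\]
Thus $|D_t|$ is the length that the third side would have if the enclosed angle were $\frac\pi3+2t-x-y$, a number in $(0,\pi)$. The third side increases strictly with the enclosed angle, so it suffices to prove $|D_0|\le c\le|D_\eps|$. The product-to-sum formulas give
\begin{align*}
\operatorname{Re}D_t&=\sin(2x-t)-\sin(2y-t),\\
\operatorname{Im}D_t&=\cos(2x-t)+\cos(2y-t)-2\cos(\tfrac\pi3+t).
\end{align*}
For $t=0$, since $0\le2y\le2x\le\frac\pi6$, we have $0\le\operatorname{Re}D_0\le\sin2x$ and $0\le\operatorname{Im}D_0\le\cos2x$. Hence $|D_0|\le1\le c$. For $t=\eps$, since $|2x-\eps|\le\eps$ and $|2y-\eps|\le\eps$, we have
\[
|D_\eps|\ge\operatorname{Im}D_\eps\ge2\cos\eps-2\cos(\tfrac\pi3+\eps)=\ell(\eps)\ge c.\qedhere
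\]
\end{proof}

\section{Summing around an odd cycle}\label{sec:sum}

For $\lambda\ge1$, an \emph{$(n,\lambda)$-polygon} is a cyclic sequence of points $p_j\in\C$, indexed by the integers modulo $n$ and not necessarily distinct, such that
\[
1\le|p_j|\le\lambda\quad\text{and}\quad1\le|p_j-p_{j-1}|\le\lambda\qquad\text{for all }j.
\]
We call the move from $p_{j-1}$ to $p_j$ \emph{step $j$}.

\begin{proposition}\label{lower}
If $n\ge3$ is odd and an $(n,\lambda)$-polygon exists, then $\lambda\ge\ell(\eps_n)$.
\end{proposition}

\begin{proof}
Suppose that $\lambda=\ell(\eps)$ with $0\le\eps\le\eps_n$. We must show that $\eps=\eps_n$. Write $|p_j|=\ell(x_j)$ with $x_j\in[0,\eps]$. Since $\lambda<2$, the triangle $0,p_{j-1},p_j$ is non-degenerate. Let $\theta_j$ be its angle at $0$. Then $p_j/p_{j-1}$ has argument $\sigma_j\theta_j$ with $\sigma_j=\pm1$, and we call step $j$ \emph{positive} or \emph{negative} accordingly. These arguments add up to a multiple of $2\pi$, so
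\begin{equation}\label{parity}
S:=\sum_j\sigma_j\Bigl(\theta_j-\frac\pi3\Bigr)\equiv-\frac\pi3\sum_j\sigma_j\pmod{2\pi}.
\end{equation}
As $n$ is odd, $S$ is an odd multiple of $\pi/3$. Complex conjugation reverses all the signs $\sigma_j$, so we may assume that $S>0$.

By Lemma~\ref{triangle},
\begin{equation}\label{step}
\sigma_j\Bigl(\theta_j-\frac\pi3\Bigr)\le
\begin{cases}
(\eps-x_{j-1})+(\eps-x_j)&\text{if step $j$ is positive},\\
x_{j-1}+x_j&\text{if step $j$ is negative}.
\end{cases}
\end{equation}
Add these inequalities and collect the two terms belonging to each point $p_j$. If the two steps at $p_j$ have the same sign, these terms total $2(\eps-x_j)$ or $2x_j$, which is at most $2\eps$. If the sign changes at $p_j$, they total $(\eps-x_j)+x_j=\eps$. Hence $S\le(2n-k)\eps$, where $k$ is the number of sign changes around the cycle. Note that $k$ is even. Since $2n\eps\le\frac\pi3\cdot\frac n{n-1}<\pi$, we must have $S=\pi/3$. Together with \eqref{parity}, this gives
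\begin{equation}\label{key}
\frac\pi3=S\le(2n-k)\eps\qquad\text{and}\qquad\sum_j\sigma_j\equiv-1\pmod6 .
\end{equation}
If $n\equiv5\pmod6$, or if $k\ge2$, the inequality gives $\eps\ge\eps_n$, as required.

It remains to exclude the case $k=0$ with $n\not\equiv5\pmod6$. Here the congruence in \eqref{key} forces all steps to be negative. Then $S=\pi/3$ says that $\sum_j\theta_j=(n-1)\pi/3$. So one of the triangles has an angle $\theta\le\frac\pi{3q}$, where $q=\frac n{n-1}$. This triangle is not obtuse, because its sides lie in $[1,\sqrt2]$. Thus the larger of its other two angles, $\psi$, satisfies $\frac\pi2-\frac\theta2\le\psi\le\frac\pi2$. By the law of sines,
\[
2\sin\frac{\pi q}6=\ell(\eps_n)\ge\lambda\ge\frac{\sin\psi}{\sin\theta}
\ge\frac{\cos(\theta/2)}{\sin\theta}=\frac1{2\sin(\theta/2)}\ge\frac1{2\sin\frac\pi{6q}} .
\]
On the other hand, $s\mapsto\log\sin e^s$ is strictly concave for $u=e^s\in(0,\pi)$, since its derivative $u\cot u$ is strictly decreasing. Therefore $\sin\frac{\pi q}6\,\sin\frac\pi{6q}<\sin^2\frac\pi6=\frac14$, a contradiction.
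\end{proof}

\section{Proof of Theorem \ref{main}}\label{sec:proof}

\paragraph{Lower bounds.}
Suppose that a graph has a complex nowhere-zero $(1+\lambda)$-flow and an $n$-cycle $v_0v_1\dots v_{n-1}$ whose vertices all have degree $3$. We may reverse any edge if we also negate its value. So we may assume that the cycle is directed from $v_j$ to $v_{j+1}$, with value $p_j$ on that edge. The third edge at $v_j$ then carries $\pm(p_j-p_{j-1})$, so $(p_j)$ is an $(n,\lambda)$-polygon. If $n$ is odd, Proposition~\ref{lower} gives $\lambda\ge\ell(\eps_n)$. This proves the lower bound in (b), and in (a) for odd $n$. The bound $\phi_\C\ge2$ holds by definition.

\paragraph{Upper bounds.}
Conversely, an $(n,\lambda)$-polygon gives a complex nowhere-zero $(1+\lambda)$-flow on $W_n$: send $p_j$ from $v_j$ to $v_{j+1}$, and $p_j-p_{j-1}$ along the third edge into $v_j$. The values at the hub sum to zero. The same rule gives a flow on $P_n$, if we also send $-p_j$ along the copy of $v_jv_{j+1}$ in the second cycle. So it suffices to construct polygons.

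For even $n$, alternate between $1$ and $e^{i\pi/3}$ to get an $(n,1)$-polygon. For odd $n$, put $\eps=\eps_n$ and $\lambda=\ell(\eps)=2\cos(\frac\pi3-\eps)$, and use three kinds of step:
\begin{itemize}
\item[$A$:] stay on the unit circle and increase the argument by $\frac\pi3+2\eps$;
\item[$B$:] stay on the unit circle and decrease the argument by $\frac\pi3$;
\item[$C$:] change the modulus from $1$ to $\lambda$ or from $\lambda$ to $1$, and decrease the argument by $\frac\pi3-\eps$.
\end{itemize}
By the law of cosines, these steps have lengths $\lambda$, $1$ and $1$. Start at the point $1$ and take the following $n$ steps.
\[
\begin{array}{c|c|l}
n\bmod 6&\text{steps}&\text{total change of argument}\\ \hline
\rule{0pt}{3ex}1&A^{n-1}B&(n-2)\frac\pi3+2(n-1)\eps=(n-1)\frac\pi3\\[1ex]
3&A^{n-2}C^2&(n-4)\frac\pi3+2(n-1)\eps=(n-3)\frac\pi3\\[1ex]
5&A^n&n\frac\pi3+2n\eps=(n+1)\frac\pi3
\end{array}
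\]
Each total is a multiple of $2\pi$, so the walk returns to $1$ and is an $(n,\lambda)$-polygon. This proves (a).

Finally, let $g\ge3$ be odd. A cycle of $P_g$ uses an even number of rungs. An odd cycle therefore projects to an odd closed walk on the $g$-cycle, and so has length at least $g$. Thus $P_g$ is a cubic graph of odd-girth $g$, and by (a) it attains the bound in (b). \qed

\section{The equality case}

This section is not needed for Theorem~\ref{main}. As above, we identify flows on $W_n$ with polygons.

\begin{corollary}\label{unique}
For odd $n\ge3$, the polygon of Section~\ref{sec:proof} is the only $(n,\ell(\eps_n))$-polygon, up to rotation about $0$, complex conjugation and cyclic shift of the indices. Thus the optimal flow on $W_n$ is unique up to these symmetries.
\end{corollary}

\begin{proof}
We first note two consequences of the proof of Lemma~\ref{triangle}.
\begin{enumerate}
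\item[(i)] If the lower bound is attained, then $|D_0|=c\ge1$. So $\operatorname{Im}D_0=\cos2x$, which means that the smaller of $x,y$ is $0$.
\item[(ii)] If the upper bound is attained, then $|D_\eps|=c\le\operatorname{Im}D_\eps$. So $\operatorname{Re}D_\eps=0$, which means that $x=y$.
\end{enumerate}
Now follow the proof of Proposition~\ref{lower} with $\eps=\eps_n$. By \eqref{key} and the last paragraph of that proof, $k=0$ if $n\equiv5\pmod6$, and $k=2$ otherwise. In both cases $S=(2n-k)\eps$. So equality holds in \eqref{step} for every $j$. Moreover, $x_j=0$ between two positive steps, and $x_j=\eps$ between two negative steps.

If $n\equiv5\pmod6$, the congruence in \eqref{key} makes all steps positive, and we obtain $A^n$.

Otherwise the negative steps form a single run, of length $m$ say. By (i), no negative step lies between two negative steps, so $m\le2$. The congruence $n-2m\equiv-1\pmod6$ then gives $m=1$ for $n\equiv1$ and $m=2$ for $n\equiv3$. By (ii), $x_j$ is constant along the positive run, including its ends. The only possible other point is the middle of the negative run, where $x_j=\eps$. By (i) some $x_j$ is $0$, so the constant is $0$. Equality in \eqref{step} now determines all the angles, and we obtain $A^{n-1}B$ or $A^{n-2}C^2$ respectively.
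\end{proof}

\end{document}
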